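# A short proof of the classification of cohomogeneity one manifolds with quasipositive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Wulle's classification of simply connected cohomogeneity one manifolds with an invariant metric of quasipositive curvature. Curvature is used once, to obtain an inequality between the second fundamental forms of the two singular orbits. The rest is an analysis of the two normal spheres. The classification in positive curvature is not used, and follows as a special case.

A Riemannian manifold has *quasipositive curvature* if its sectional curvature is non-negative everywhere and positive on all planes at one point. How far this condition is from positive curvature is an open question, and large symmetry groups provide a setting in which the two can be compared. Positively curved cohomogeneity one manifolds were classified by Verdiani [V1, V2] in even dimensions, and by Grove, Wilking and Ziller [GWZ] in odd dimensions up to a list of candidates in dimension seven. One candidate was excluded by Verdiani and Ziller [VZ]. Wulle [Wu] extended these results as follows.

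**Theorem A.** *Let a compact connected Lie group $G$ act with cohomogeneity one on a compact simply connected manifold $M$, preserving a metric of quasipositive curvature.*

1. *If $\dim M$ is even, then $M$ is equivariantly diffeomorphic to a rank one symmetric space with a linear action.*
2. *If $\dim M$ is odd, then $M$ is equivariantly diffeomorphic to a sphere with a linear action, to $E_p^7$ or $B_p^{13}$ with $p\ge0$, to $B^7$, or to $P_k$ or $Q_k$ with $k\ge1$.*

The non-linear actions are those of Table 2 and, for $E_p^7$ and $B_p^{13}$, their extensions by a circle. As usual, actions are identified up to kernels and automorphisms. Kerin [K] found almost positively curved metrics on $E_0^7$ and $B_0^{13}$, and a recent preprint [GQT] constructs positively curved metrics on all $P_k$ and $Q_k$.

The proof in [Wu] adapts the induction of [GWZ], and refers to it for many cases. It uses the Connectedness Lemma, the Alexandrov geometry of fixed point homogeneous actions, a Block Theorem, bounds for Weyl groups, and a table of spherical subgroups. We replace these tools by one inequality. Let $K^\pm$ be the singular isotropy groups along a normal geodesic. The second fundamental forms of the singular orbits, in the direction of this geodesic, define symmetric bilinear forms $\beta_\pm$ on $(\mathfrak k^\pm)^\perp\subset\mathfrak g$.

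**Theorem B.** *The form $\beta_-+\beta_+$ is positive definite on $\mathfrak n=(\mathfrak k^-+\mathfrak k^+)^\perp$.*

Equivariance forces $\beta_\pm$ to vanish on many vectors, and this determines the group diagram. We divide the cases according to the normal spheres instead of the group $G$, and there is no induction. Only the curvature of planes tangent to the normal geodesic enters, so Theorem A holds under this weaker hypothesis too.

The convex function behind Theorem B is due to Verdiani and Ziller [VZ], who combined it with equivariance in dimension seven. Theorem B is also a relative of Wulle's Partial Frankel Lemma. Lemma 2.2 and Section 3 give new proofs of versions of the primitivity, core and rank results of [Wi, GWZ, Wu]. All results that we quote are curvature free and are stated in Section 1.

Section 2 proves Theorem B, and Section 3 treats the core. Section 4 deals with $\mathfrak n=0$, and Sections 5 and 6 with $\mathfrak n\ne0$. The proof is completed in Section 7.

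## 1. Cohomogeneity one manifolds

For the general facts below see [GWZ, Section 1]. We allow finite kernels, and pass to the effective group or to a covering group when convenient. Fix a biinvariant inner product $Q$ on $\mathfrak g$ which is minus the Killing form on $[\mathfrak g,\mathfrak g]$. Superscripts denote fixed point sets.

Let $c\colon[0,T]\to M$ be a shortest geodesic from the singular orbit $B_-$ to the singular orbit $B_+$. Let $K^\pm$ be the isotropy groups at its ends and $H$ the isotropy group in between. Let $V_\pm$ be the normal spaces at the ends, with unit vectors $v_-=\dot c(0)$ and $v_+=-\dot c(T)$. Then $K^\pm/H$ is the unit sphere of $V_\pm$. Its dimension is $\ell_\pm\ge1$, and $B_\pm\to M$ is $\ell_\mp$-connected. The diagram $H\subset\{K^-,K^+\}\subset G$ determines the action, and conjugating one of $K^\pm$ by $N(H)_0$ gives an equivalent action. Put $\mathfrak m=\mathfrak h^\perp$ and $\mathfrak p_\pm=\mathfrak k^\pm\cap\mathfrak m$. We drop the index $\pm$ when speaking of one side.

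**Components.** The two groups $H\cap K_0^\pm$ generate $H$, since otherwise they would define a proper covering of $M$. If $\ell\ge2$, then $H\cap K_0=H_0$. If $\ell=1$, then $\mathfrak p=\mathbb RX$, and $\exp(tX)$ rotates $V$ with some speed $\nu>0$. In this case $H\cap K_0=H_0\langle\gamma\rangle$, where $\gamma=\exp(2\pi X/\nu)$. So the action is determined by $\mathfrak h$, $\mathfrak k^\pm$ and the speeds. If both $\ell_\pm\ge2$, all isotropy groups are connected.

**Normal spheres.** Let $H_\pm$ be the kernel of $K^\pm$ on $V_\pm$, and let $\bar K^\pm=K^\pm/H_\pm$. We identify $\bar{\mathfrak k}^\pm$ with the orthogonal complement of $\mathfrak h_\pm$ in $\mathfrak k^\pm$, on which $H_\pm$ acts trivially. Table 1 lists the possible groups $\bar K_0$, each with a transitive ideal $\mathfrak l\subset\bar{\mathfrak k}$. The corresponding subgroup $L$ is normal in $K$, and $K=LH$. From the table we read off:

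**(1.1)** A simple ideal of $\mathfrak h$ acting non-trivially on $\mathfrak p$ is either $\mathfrak h\cap\mathfrak l$, or the diagonal $\mathfrak{sp}(1)$ for $\bar K_0=\mathrm{Sp}(m)\mathrm{Sp}(1)$. The diagonal $\mathfrak{sp}(1)$ has no fixed vector in $\mathfrak p$.

A homogeneous fibration of a sphere with connected fibre is the identity, a constant map or a Hopf map. The simple groups acting transitively on $\mathbb{CP}^j$, $\mathbb{HP}^j$ or $\mathbb S^8$ are locally the isometry groups, and $\mathrm{Sp}(m)$ on $\mathbb{CP}^{2m-1}$ [O].

**Weyl elements.** Let $S$ be a maximal torus of $H$, and put $A=Z_H(S)$. Weights refer to $S$. We choose $w_\pm\in K^\pm$ with $w_\pm v_\pm=-v_\pm$ as follows.

- If $\ell$ is odd, then $\operatorname{rk}K=\operatorname{rk}H+1$. The algebra $\mathfrak p^S$ is $\mathfrak{sp}(1)$ for $\bar K_0=\mathrm{Sp}(m)$, and a line otherwise. We take $w\in\exp\mathfrak p^S$.
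- If $\ell$ is even, then $\operatorname{rk}K=\operatorname{rk}H$ and $\mathfrak p^S=0$. We let $w\in L$ represent the reflection in a short root.

In both cases $w$ normalizes $H$ and $S$, and $w^2\in A$. Put $W=\langle w_-,w_+\rangle$.

An action is *reduced* if no proper closed connected normal subgroup has the same orbits. Equivalently, $\mathfrak h\subset[\mathfrak g,\mathfrak g]$ and $\mathfrak h$ projects onto no simple factor. **Until Section 7 the action is reduced.**

We recognize linear actions by their diagrams (see [GWZ, Appendix II]) or by the following result, which is also used in [GWZ] and [Wu].

**Theorem 1.1** (Straume [St], Uchida [U], Iwata [I1, I2]). *A cohomogeneity one action of a compact connected group on a homotopy sphere is equivalent to a linear action, or to a reduced action on a Brieskorn variety. Such an action on a closed simply connected manifold with the integral cohomology ring of $\mathbb{CP}^n$, $\mathbb{HP}^n$ or $\mathrm{Ca}\mathbb P^2$ is equivalent to a linear action on that space.*

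The next lemma is read off from Cartan's list of symmetric spaces [He, Chapter X].

**Lemma 1.2.** *Let $\mathfrak g_1$ be compact and simple, and let $\mathfrak f$ and $\mathfrak x$ be the $(+1)$- and $(-1)$-eigenspaces of an inner involution. Then $\mathfrak x$ is an irreducible $\mathfrak f$-module, and the following hold.*

- (a) *If $\mathfrak f$ is abelian, then $\mathfrak g_1=\mathfrak{su}(2)$.*
- (b) *If $[\mathfrak f,\mathfrak f]$ is $\mathfrak{so}(7)$ or $\mathfrak{so}(8)$, then $\mathfrak g_1$ is $\mathfrak{so}(9)$ or $\mathfrak{so}(10)$.*
- (c) *If $\mathfrak f$ has an ideal $\mathfrak{sp}(2)$ or $\mathfrak{su}(4)$, and this $\mathfrak{sp}(2)$, or $\mathfrak{sp}(2)\subset\mathfrak{su}(4)$, acts on $\mathfrak x$ by copies of $\mathbb C^4$, then $(\mathfrak g_1,\mathfrak f)$ is $(\mathfrak{sp}(2+j),\mathfrak{sp}(2)\oplus\mathfrak{sp}(j))$ or $(\mathfrak{su}(4+j),\mathfrak{su}(4)\oplus\mathfrak u(j))$.*
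- (d) *If $\mathfrak f$ is the sum of $\mathfrak{sp}(j)$, $j\ge1$, and one or two copies of $\mathfrak{sp}(2)$, then $\mathfrak g_1=\mathfrak{sp}(j+2)$.*
- (e) *Suppose $[\mathfrak f,\mathfrak f]=\mathfrak{su}(2)\oplus\mathfrak h'$, where $\mathfrak h'$ is $\mathfrak{su}(j)$ or $\mathfrak{sp}(j)$, $j\geq1$, and both summands act on $\mathfrak x$ by standard representations. Then $(\mathfrak g_1,\mathfrak h')$ is $(\mathfrak{su}(j+2),\mathfrak{su}(j))$ or $(\mathfrak{sp}(j+1),\mathfrak{sp}(j))$.*

**Lemma 1.3.** *Let $\mathfrak g=\mathfrak l\oplus U\oplus\mathfrak c$, where $\mathfrak c$ is the centralizer of $\mathfrak l$. If $(\mathfrak l,U)$ is $(\mathfrak{so}(d+1),\mathbb R^{d+1})$ with $d\geq2$, or $(\mathfrak g_2,\mathbb R^7)$, then $\mathfrak l\oplus U$ is an ideal isomorphic to $\mathfrak{so}(d+2)$ or $\mathfrak{so}(7)$. If it is $(\mathfrak{su}(3),\mathbb C^3)$, then $\mathfrak l$ generates an ideal $\mathfrak g_2$ or $\mathfrak{su}(4)$.*

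*Proof.* By Schur's lemma, $\mathfrak c$ acts on $U$ trivially in the first two cases, and through at most one dimension in the third. The kernel of this action is an ideal of $\mathfrak g$. In the first case the complementary ideal defines a homogeneous space of constant curvature. In the other cases $\mathfrak l$ generates a simple ideal, which is identified by its dimension. ∎

## 2. Obstructions to quasipositive curvature

Let $X^*$ be the action field of $X\in\mathfrak g$. For $\xi\perp\mathfrak k^\pm$, define a vector $\xi^\sharp$ tangent to $B_\pm$ at the end of $c$ by $\langle\xi^\sharp,X^*\rangle=Q(\xi,X)$ for all $X$. The map $\xi\mapsto\xi^\sharp$ is $K^\pm$-equivariant. We set
$$\beta_\pm(\xi,\eta)=-\langle \mathrm{II}_\pm(\xi^\sharp,\eta^\sharp),v_\pm\rangle .$$

*Proof of Theorem B.* Let $0\ne\xi\in\mathfrak n$. For $0<t<T$ define $Z(t)\perp\dot c(t)$ by $\langle Z,X^*\rangle=Q(\xi,X)$ for all $X$.

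Let $P$ be the shape operator of the principal orbits, so that $(X^*)'=PX^*$ and $P'+P^2+R=0$, where $R=R(\cdot,\dot c)\dot c$. Then $Z'=-PZ$, and $f=|Z|^2$ satisfies
$$f''=2\langle RZ,Z\rangle+6|PZ|^2\ge0 .$$
The inequality is strict somewhere, since $c$ meets every orbit.

Choose bases $X_i$ of $\mathfrak p_-$ and $Y_j$ of $(\mathfrak k^-)^\perp$. The fields $X_i^*/t$ and $Y_j^*$ form a smooth frame of $\dot c^\perp$ up to $t=0$, where the former span $V_-\cap v_-^\perp$. The inner products of $Z$ with this frame are the constants $0$ and $Q(\xi,Y_j)$. Hence $Z$ extends smoothly to $t=0$, with $Z(0)=\xi^\sharp$. Choose $X$ with $X^*(c(0))=\xi^\sharp$. As $\langle Z,X^*\rangle$ is constant and $X^*$ is a Killing field,
$$f'(0)=-2\langle X^*,\nabla_{\dot c}X^*\rangle=2\langle\nabla_{X^*}X^*,v_-\rangle=-2\beta_-(\xi,\xi).$$
Likewise $f'(T)=2\beta_+(\xi,\xi)$. The claim follows from $f'(T)>f'(0)$. ∎

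We extend $\beta_\pm$ complex bilinearly. Call $g\in K$ *reversing* if $v$ is orthogonal to its fixed space in $V$. Examples are $w$ and any element without non-zero fixed vectors.

**Lemma 2.1** (Vanishing Lemma).

- (a) *If $\xi\in\mathfrak k^\perp\otimes\mathbb C$ is an eigenvector of a reversing element $g$, then $\beta(\xi,\bar\xi)=0$. In particular $\beta$ is traceless on $g$-invariant subspaces, and $\beta=0$ if $g$ is central in $G$.*
- (b) *If $\ell=1$ and $\xi,\eta$ are eigenvectors of $\operatorname{ad}X$ with eigenvalues $ia,ib$, then $\beta(\xi,\bar\eta)=0$ unless $|a-b|=\nu$.*
- (c) *$\beta(w\xi,w\eta)=-\beta(\xi,\eta)$.*

*Proof.* All three statements follow from the equivariance of $\mathrm{II}$. In (a), $\mathrm{II}(\xi^\sharp,\bar\xi^\sharp)$ is fixed by $g$. In (b), $\mathrm{II}(\xi^\sharp,\bar\eta^\sharp)$ lies in the $i(a-b)$-eigenspace of $X$. ∎

**Lemma 2.2** (Primitivity Lemma).

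- (a) *The $W$-translates of $\mathfrak k^\pm$ span $\mathfrak g$. Thus each weight of $\mathfrak m$ is a $W$-translate of a weight of $\mathfrak p_\pm$.*
- (b) *If $\beta_+=0$, then $\mathfrak g=\mathfrak k^-+\mathfrak k^++w_-\mathfrak k^+$.*
- (c) *$\mathfrak l_-$ and $\mathfrak l_+$ generate $\mathfrak g$. If one of them is an ideal, then $\mathfrak n=0$.*
- (d) *$H_-\cap H_+$ acts trivially on $M$.*

*Proof.* In (a) and (b), the orthogonal complement of the span lies in $\mathfrak n$. Both $\beta_\pm$ are traceless on it by Lemma 2.1(a), so it is zero by Theorem B.

For (c), the algebra $\mathfrak g'$ generated by $\mathfrak l_\pm$ is normalized by $K^\pm=L_\pm H$. By (a), $\mathfrak g'+\mathfrak h=\mathfrak g$. So $\mathfrak g'$ is an ideal, and it equals $\mathfrak g$ because the action is reduced. If $\mathfrak l_-$ is an ideal, then $\mathfrak l_-+\mathfrak k^+$ is a subalgebra and hence equals $\mathfrak g$.

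Finally, $H_-\cap H_+$ centralizes $\mathfrak l_\pm$. It is therefore a central subgroup of $G$ contained in $H$. ∎

## 3. The core

In this section we assume that $A$ lies in a torus of $G$. This holds if $H$ is connected. It also holds if $\ell_-=1$ and $H\subset K_0^-$, since then $A$ lies in the torus $Z_{K_0^-}(S)$. In particular it holds, after exchanging the sides if necessary, whenever one of $\ell_\pm$ is at least $2$.

The group $C=Z_G(A)_0/A$ has rank $\operatorname{rk}G-\operatorname{rk}H$ and Lie algebra $\mathfrak z=\mathfrak m^A$. Put $\mathfrak z_\pm=\mathfrak p_\pm^A$ and $C_\pm=\exp\mathfrak z_\pm\subset C$. If $\mathfrak z_\pm\neq0$, then $C_\pm$ acts simply transitively on the unit sphere of $V_\pm^A$. So it is $S^1$ or $S^3$, and we let $w_\pm$ represent its involution.

By Lemma 2.2(a), the $W$-translates of $\mathfrak z_\pm$ span $\mathfrak z$. Suppose $\mathfrak z\ne0$, say $\mathfrak z_-\neq0$. Put $C_1=C_-$. Put $C_2=C_+$ if $\mathfrak z_+\ne0$, and $C_2=w_+C_-w_+^{-1}$ otherwise. Let $\mathfrak z_i$ be the Lie algebra and $u_i$ the involution of $C_i$. Then the translates of $\mathfrak z_1,\mathfrak z_2$ under $\langle u_1,u_2\rangle$ span $\mathfrak z$.

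**Lemma 3.1** (Core Lemma). *The rank of $C$ is at most two. If $C_i=S^3$, then $u_i$ is central in $C$. If both $C_i$ are circles, then $\mathfrak z=\mathfrak z_1+\mathfrak z_2$ is abelian. If both are $S^3$, then $\mathfrak z$ is semisimple.*

*Proof.* Let $\mathfrak z^{\pm\pm}$ be the joint eigenspaces of $(u_1,u_2)$. The space $\mathfrak z^{--}$ is invariant and orthogonal to both $\mathfrak z_i$, so it vanishes. Hence the fixed algebra of $u_1u_2$ is $\mathfrak z^{++}$. A maximal torus through $u_1u_2$ is therefore centralized by $u_1$ and $u_2$, and so contains them. Thus $u_1$ and $u_2$ commute.

Now $\mathfrak z^{+-}$ is the whole $(-1)$-eigenspace of the inner involution $u_2$, so its dimension is even. It is invariant and orthogonal to $\mathfrak z_2$, so $\mathfrak z_1$ projects onto it. If it is non-zero, then $C_1=S^3$, and $\mathfrak z^{+-}$ is a plane generating an ideal $\mathfrak{su}(2)$. On this ideal $u_2$ is a half-turn fixing the non-zero projection of $\mathfrak z_2$, so $C_2=S^1$. The same holds with the indices exchanged.

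Hence $u_i$ is central if $C_i=S^3$. If $C_1\cong C_2$, both $u_i$ are central and $\mathfrak z=\mathfrak z_1+\mathfrak z_2$. This algebra is abelian of dimension at most $2$, or semisimple of dimension at most $6$. If $C_1\not\cong C_2$, then $\dim\mathfrak z\le 3+1+2$, and the centre of $\mathfrak z$ has dimension at most $1$. In each case the rank is at most two. ∎

**Corollary 3.2** (Rank Lemma). *Suppose one of $\ell_\pm$ is at least $2$. Then $\operatorname{rk}G\le\operatorname{rk}H+2$. If $\ell_-$ is odd and $\mathfrak l_-$ is simple of rank at least two, then $\mathfrak l_-$ lies in one simple factor of $\mathfrak g$. If moreover $\mathfrak l_+$ is simple and $\mathfrak l_-\cap\mathfrak l_+\ne0$, then $G$ is simple.*

*Proof.* The first claim is Lemma 3.1. If $\mathfrak l_-$ projected non-trivially to two factors, then $\operatorname{rk}G\ge\operatorname{rk}K^-+\operatorname{rk}L_-\geq\operatorname{rk}H+3$. The last claim follows from Lemma 2.2(c). ∎

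## 4. The case $\mathfrak n=0$

**Proposition 4.1.** *If $\mathfrak n=0$, then $M$ is a rank one symmetric space with a linear action.*

*Proof.* If $\ell_-=\ell_+=1$, then $H$ is finite by Lemma 2.2(d). So $G$ is a torus of dimension at most two, acting linearly on $\mathbb S^2$ or $\mathbb S^3$.

Otherwise one of $B_\pm$ is simply connected. Since $\mathfrak g=\mathfrak k^-+\mathfrak k^+$, the group $K^\mp$ is transitive on $B_\pm$. We get two homogeneous fibrations $K^\mp/H\to B_\pm$ with the same fibre $F=(K^-\cap K^+)/H$, which is connected.

If $F$ is a point, then $B_\pm$ are spheres with linear actions and $M$ is their join. If both fibrations are constant, $M$ is the suspension of a homogeneous sphere.

In the remaining case $F=\mathbb S^{e-1}$ with $e\in\{2,4,8\}$, and we may assume $B_+=\mathbb{FP}^a$ and $B_-=\mathbb{FP}^b$, where $\dim_{\mathbb R}\mathbb F=e$, $a\ge1$ and $b\ge0$. The normal bundle of $B_-$ has rank $e(a+1)$, and we have an exact sequence
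$$0\to H^*(M,B_+)\to H^*(M)\to H^*(B_+)\to0 .$$
Let $x$ generate $H^e(M)$. It restricts to a generator on $B_+$, and on $B_-$ if $b\geq1$. A normal disc of $B_-$ is attached to $B_+$ by the Hopf map, so $x^{a+1}$ is the Thom class up to sign. Hence $H^*(M)=\mathbb Z[x]/x^{a+b+2}$. For $e=8$ this forces $x^3=0$ [Ha, Corollary 4L.10]. Theorem 1.1 now applies. ∎

**In Sections 5 and 6 we assume $\mathfrak n\ne0$. In particular neither of $\mathfrak l_\pm$ is an ideal.**

## 5. Singular orbits of codimension two

### 5.1. Both orbits have codimension two

**Proposition 5.1.** *If $\ell_-=\ell_+=1$, then $M$ is $\mathbb S^4$, $\mathbb S^5$ or $\mathbb{CP}^2$ with a linear action, or one of $P_k$, $Q_k$, $B^7$.*

*Proof.* Let $G$ be effective. Since $H/H_\pm\subset\mathrm O(1)$ and $H_-\cap H_+=1$, we have $H\subset\mathbb Z_2^2$. It is generated by $\gamma_\pm\in H_\pm$, and elements of $H\setminus H_\pm$ reverse $X_\pm$. If $H=1$, Lemma 3.1 gives $\mathfrak n=0$. We write $\mathbf i_a,\mathbf j_a,\mathbf k_a$ for the unit quaternions in the $a$-th factor $\mathfrak{su}(2)$ of $\mathfrak g$.

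*The case $H=\mathbb Z_2$.* Say $\gamma_-\ne1$. Then $\gamma_-$ reverses $X_+$, and $\gamma_+=1$. By Lemma 3.1, $\mathfrak g^{H}$ is abelian of dimension at most two. By Lemma 1.2(a), $\mathfrak g$ is $\mathfrak{su}(2)$, $\mathbb R\oplus\mathfrak{su}(2)$ or $\mathfrak{su}(2)^2$.

Scale so that $\nu_-=4$ and $\nu_+=2$. After conjugation, $X_+=\sum q_a\mathbf j_a$, and $X_-$ is $\sum p_a\mathbf i_a$ plus a central term. The $p_a$ are odd since $\gamma_-$ is a half-turn in each factor. The $q_a$ are integers since $\gamma_+=1$. The $q_a$ and the central term, if there is a centre, are non-zero by Lemma 2.2(c). We may take $p_a,q_a>0$.

The vector $\mathbf k_a$ lies in $\mathfrak n$. By Lemma 2.1(b), $\beta_+$ vanishes on it, as $4q_a\ne2$. So $\beta_-$ does not vanish on it, and $p_a=1$.

If $\mathfrak g=\mathfrak{su}(2)$, then $\exp(\pi X_+/q_1)\in H$, so $q_1=1$. This is $\mathbb{CP}^2$.

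Otherwise take $0\neq\xi\in\mathfrak g^H$ orthogonal to $X_-$. Then $\xi\in\mathfrak n$ and $\beta_-(\xi,\xi)=0$. So two eigenvalues of $-i\operatorname{ad}X_+$ differ by $2$. For $\mathbb R\oplus\mathfrak{su}(2)$ this means $q_1=1$, which gives $\mathbb S^5$. For $\mathfrak{su}(2)^2$ only the eigenvalues $\pm2q_a$ occur in $\xi$. So $|q_1-q_2|=1$, which gives $Q_k$.

*The case $H=\mathbb Z_2^2$.* Here $\gamma_\pm$ reverses $X_\mp$, so $\mathfrak g^H=0$ by Lemma 2.2(a). Thus $\mathfrak g$ is semisimple and the three eigenspaces of $H$ are abelian. By Lemma 1.2(a), $\mathfrak g=\mathfrak{su}(2)^r$.

With $\nu_\pm=4$ we have $X_-=\sum p_a\mathbf i_a$ and $X_+=\sum q_a\mathbf j_a$, with odd integers $p_a,q_a$. Conjugating by quaternion units, we arrange $p_a\equiv q_a\equiv1\bmod4$. If $r=1$, then $p_1=q_1=1$ by the definition of $\nu_\pm$, and this is $\mathbb S^4$. So let $r\ge2$.

Let $b_-$ be the form $\beta_-$ on the span of the $\mathbf j_a$, and $b_+$ the form $\beta_+$ on the span of the $\mathbf i_a$. We regard both as forms on $\mathbb R^r$. The elements $w_\pm=\exp(\pi X_\pm/4)$ are quarter-turns in each factor. So $\beta_\pm=-b_\pm$ on the span of the $\mathbf k_a$ by Lemma 2.1(c). Theorem B, applied to the three eigenspaces, gives
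$$b_+>0\ \text{ on }p^\perp,\qquad b_->0\ \text{ on }q^\perp,\qquad b_-+b_+<0\ \text{ on }\mathbb R^r .$$
Hence $p^\perp\cap q^\perp=0$, so $r=2$ and $p\neq q$. By Lemma 2.1(b), a diagonal entry $(b_-)_{aa}$ vanishes unless $p_a=1$, and $(b_-)_{12}$ vanishes unless $|p_1+p_2|=2$. The same holds for $b_+$ and $q$.

Suppose one of $p,q$ is $(1,1)$, say $p$. If $(b_+)_{12}=0$, then $b_+$ has a single non-zero entry, so $b_+\ge0$. This is impossible on $q^\perp$. Therefore $|q_1+q_2|=2$, which gives $P_k$.

Suppose neither is $(1,1)$. Both diagonal entries of $b_-+b_+$ are negative. After renumbering, $p_1=q_2=1$, and the diagonal entries of $b_\pm$ are non-positive. Since $b_\pm$ take positive values, their off-diagonal entries are non-zero. So $p_2=q_1=-3$, which gives $B^7$. ∎

### 5.2. One orbit has codimension two

**Proposition 5.2.** *If $\ell_-=1$ and $\ell_+\ge2$, then $M$ is $E_p^7$, $B_p^{13}$, or a sphere or complex projective space with a linear action.*

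*Proof.* Write $K,L,V$ for $K^+,L_+,V_+$, and $X,\nu,\gamma$ for $X_-,\nu_-,\gamma_-$. The group $K^-$ is connected and centralizes $X$, and $H=H_0\langle\gamma\rangle=H_-$. By Lemma 2.2(d), if $G$ is effective then $K$ acts effectively on $V$. We have $A=S\langle\gamma\rangle$ and $\mathfrak z_-=\mathbb RX$, and $\mathfrak g$ is generated by $\mathfrak l$ and $X$.

**Case 1: $\mathfrak z_+\ne0$.** Then $\ell_+$ is odd. Also $K\ne\mathrm O(4)$, since there $\gamma=-1$ on $\mathfrak p_+$.

The centre $Z(L)$ fixes $X$. Indeed, if $C_+$ is a circle, Lemma 3.1 shows that $X$ commutes with the Cartan subalgebra $\mathfrak s+\mathfrak z_+$ of $\mathfrak k$. If $C_+=S^3$, then $Z(L)=\{\pm1\}$ maps to the centre of $C$. So $Z(L)$ is central in $G$. It contains a reversing element, so $\beta_+=0$.

By Lemma 2.2(b), $\mathfrak g/\mathfrak k$ is a non-trivial representation of $L/Z(L)$ of dimension at most $\ell_++1=\dim V$. By Table 1 this requires $L=\mathrm{Spin}(d+1)$ with $d\in\{2,4,6,8\}$, and the non-trivial part is $U=\mathbb R^{d+1}$. Lemma 1.3 gives $\mathfrak g=\mathfrak{so}(d+2)\oplus\mathfrak c$, and $\mathfrak c$ is generated by the projection of $X$. As the action is reduced, $\mathfrak h\subset\mathfrak{so}(d+2)$. So $\mathfrak k=\mathfrak l$, and the Rank Lemma gives $\mathfrak c=0$.

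We now take $G=\mathrm{Spin}(d+2)$. Write $X=X_1+Y$ with $0\neq X_1\in U$ and $Y\in\mathfrak l$. Both are fixed by $H_0$. We claim:

**(5.1)** If $[X_1,Y]=0$ and $X_1$ is a rotation of unit speed, then $\nu=2$.

To see this, write $X_1=e_0\wedge e_1$ and $U=e_0\wedge\mathbb R^{d+1}$. Let $y\perp e_0,e_1$ be a complex eigenvector of $Y$. Then $e_0\wedge y\in\mathfrak n\otimes\mathbb C$ is a sum of two eigenvectors of $\operatorname{ad}X$ whose eigenvalues differ by $2i$. Theorem B and Lemma 2.1(b) give $\nu=2$.

For $d=6$, the group $H_0=G_2$ fixes no non-zero vector of $U$, which is a contradiction.

For $d=4,8$, the space $U^{H_0}$ is a line, so $[X_1,Y]=0$. Scale $X$ as in (5.1). Then $\gamma^2=-\exp(2\pi Y)$ lies in $H\cap L=H_0$. For $d=8$ we have $Y=0$ and $-1\notin H_0$, a contradiction. For $d=4$ we have $G=\mathrm{SU}(4)$, with $H_0$ the lower $\mathrm{SU}(2)$ block. Up to sign and conjugacy,
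$$X_1=\tfrac i2\operatorname{diag}(1,1,-1,-1),\qquad Y=i\operatorname{diag}(s,-s,0,0),\quad s\geq0 .$$
The condition on $\gamma^2$ says that $s=p+\frac12$ with $p\in\mathbb Z$. This is $B_p^{13}$.

For $d=2$ we have $G=S^3\times S^3$ and $L=\Delta S^3$. Since $H\cap L=1$ and $L$ has index two in its normalizer, $H$ has order at most two and is central. Write $X=(xu,yu')$, with imaginary unit quaternions $u,u'$ and coprime integers $x,y\ge0$. Then $\nu=|H|$. For an imaginary $a\perp u,u'$, the vector $(a,-a)$ lies in $\mathfrak n$ and involves only the eigenvalues $\pm2ix$ and $\pm2iy$ of $\operatorname{ad}X$. So $\nu=2$ and $|x-y|=1$. As $N(H)=G$, this is $E_p^7$.

**Case 2: $\mathfrak z_+=0$.** Now $\mathfrak z=\mathbb RX+\mathbb Rw_+X$. It is fixed by $H$, and the $(-1)$-eigenspace of $w_+$ on it has dimension at most one.

We first determine $K$. If $\ell_+$ is even, then $\gamma\in\pm K_0\subset\mathrm O(V)$ centralizes $S$ and fixes $v_+$, so $\gamma\in S$. If $\ell_+$ is odd, then $\gamma$ is an automorphism of $\mathfrak p_+^S$ without fixed vectors. So $\mathfrak p_+^S=\mathbb RY$ and $\gamma Y=-Y$. An inner automorphism of $\mathfrak k$ fixing $\mathfrak s$ would fix $Y$. Thus $\gamma$ induces an outer automorphism of $K_0$ which is trivial on $H_0$. By Table 1, either $K$ is a full orthogonal group and $\gamma^2=1$, or $K_0=\mathrm{SU}(3)$, $\gamma$ is antilinear and $\gamma^2\in S$. In all cases $L=K_0$ is $\mathrm{SO}(d+1)$, $G_2$ or $\mathrm{SU}(3)$.

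The non-zero weights of $\mathfrak m$ are weights of $\mathfrak p_+$. So an irreducible $L$-submodule of $\mathfrak l^\perp$ is trivial, or $V$, or $\Lambda^2_\pm$ for $L=\mathrm{SO}(4)$. The last possibility is excluded. Indeed, $\gamma$ exchanges $\Lambda^2_\pm$, so a non-zero $S$-fixed vector $y$ in one of them gives $y+\gamma y\in\mathfrak z$, which is not fixed by $H_0$.

Suppose $V$ occurs $r$ times. On the $S$-fixed part of these copies, $w_+=-1$. For even $\ell_+$ this part has dimension $r$ and lies in $\mathfrak z$. For odd $\ell_+$ it has dimension $2r$, and $\gamma$ is an involution of it which anticommutes with the invertible map $\operatorname{ad}Y$. So again an $r$-dimensional subspace lies in $\mathfrak z$. Hence $r\le1$, and $r=1$ since $\mathfrak l$ is not an ideal. Call this copy $U$.

By Lemma 1.3, $\mathfrak l$ generates an ideal $\mathfrak g_1=\mathfrak{so}(d+2)$, $\mathfrak{so}(7)$ or $\mathfrak g_2$, respectively. The case $\mathfrak{su}(4)$ cannot occur, because no inner automorphism of it induces an outer automorphism of $\mathfrak{su}(3)$. Moreover $\mathfrak g=\mathfrak g_1$ or $\mathfrak g=\mathfrak g_1\oplus\mathbb R$.

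Since $\mathfrak z_+=0$, the $\mathfrak g_1$-component of $X$ lies in $U^{H_0}$. So it is unique up to scale and conjugation by $N_L(H_0)$. The central component, if there is one, can be normalized by an automorphism. It remains to find $\nu$.

There is no non-zero $L$-equivariant map $\mathrm{Sym}^2V\to V$, so $\beta_+=0$ on $U$. A vector in $U\otimes\mathbb C$ of weight $\lambda\ne0$ lies in $\mathfrak n\otimes\mathbb C$. Therefore $\nu$ is a difference of two eigenvalues of $-i\operatorname{ad}X$ on the weight space $\mathfrak m_\lambda$. After scaling, these eigenvalues are
$$\{1,-1\}\ \text{ for }\mathfrak{so}(d+2),\qquad\{1,-2\}\ \text{ for }\mathfrak{so}(7),\qquad\{\pm1,\pm3\}\ \text{ for }\mathfrak g_2 .$$
In the first two cases $\nu=2$ and $\nu=3$. In the third, $X$ rotates $Y$ with speed $2$, and $\gamma Y=-Y$. So $4/\nu$ is odd, and $\nu=4$.

The diagram is thus determined by $(\mathfrak g,\mathfrak l)$. It is that of $G_1=\mathrm{SO}(d+2)$, $\mathrm{Spin}(7)$ or $G_2$ acting on $\mathbb{CP}^{N-1}$, or of $\mathrm{SO}(2)\times G_1$ acting on the unit sphere of $\mathbb R^2\otimes\mathbb R^N$. Here $N=d+2$, $8$ or $7$. ∎

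## 6. Singular orbits of higher codimension

Now let $\ell_\pm\ge2$. The isotropy groups are connected, $A=S$, and $\mathfrak l_\pm$ are simple. So $G$ is semisimple, and we take it simply connected.

### 6.1. Both $\ell_\pm$ are even

**Proposition 6.1.** *If $\ell_\pm$ are even, then $M$ is a sphere with a linear action.*

*Proof.* Here $\mathfrak z=0$, so $S$ is a maximal torus of $G$. Each $\mathfrak l_\pm$ is generated by root spaces, so it lies in a simple factor. Hence $G$ is simple.

By Lemma 2.2(a), the Weyl group of $G$ is generated by that of $H$ and the two reflections $w_\pm$. It therefore preserves the roots of $H$. So either $H=S$, or the roots of $H$ are the long roots of $G$.

If $H=S$, then $G$ has rank two, and $w_\pm$ are the reflections in the walls of a Weyl chamber. This is the adjoint action on the unit sphere of $\mathfrak g$.

In the second case, $\mathrm{Spin}(2m+1)$ and $G_2$ are excluded, since there $H$ is a maximal connected subgroup. For $(G,H)=(\mathrm{Sp}(m),\mathrm{Sp}(1)^m)$, the symmetric group on $m$ letters must be generated by two transpositions, so $m=3$. For this pair and for $(F_4,\mathrm{Spin}(8))$, there are three intermediate connected subgroups, permuted by the Weyl group as by $S_3$. The $K^\pm$ are two of them, and we obtain $\mathbb S^{13}$ and $\mathbb S^{25}$. ∎

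### 6.2. Both $\ell_\pm$ are odd

**Proposition 6.2.** *The $\ell_\pm$ are not both odd.*

*Proof.* Suppose they are. Choose $\zeta_\pm\in Z(L_\pm)$ without fixed vectors in $V_\pm$, as follows. For the types $\mathrm{SU}(2j+1)$ and $\mathrm{Spin}(4j+2)$ take a generator of the centre. Otherwise take an involution acting as $-1$.

Then $\zeta_\pm$ is central in $K^\pm$ and maps to $C_\pm$. By Lemma 3.1, either $C$ is a torus or one of the two images is central in $C$. So $\zeta_-$ and $\zeta_+$ lie in a common maximal torus.

A joint eigenvector with both eigenvalues different from $1$ would lie in $\mathfrak n\otimes\mathbb C$, contradicting Lemma 2.1(a) and Theorem B. Hence the spaces $(\mathfrak g^{\zeta_\pm})^\perp$ commute with each other, and each generates an ideal. It follows that in every simple factor one of $\zeta_\pm$ is central. They are not both central in $G$, since then $\beta_\pm=0$.

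So we may assume that in a simple factor $G_1$ the element $\zeta_-$ is central and $\zeta_+$ is not. Let $U\subset\mathfrak g_1\otimes\mathbb C$ be an eigenspace of $\zeta_+$ with eigenvalue different from $1$. It is orthogonal to $\mathfrak k^+$ and consists of eigenvectors of both $\zeta_\pm$. So it meets $(\mathfrak k^-)^\perp\otimes\mathbb C$ trivially. This means:

**(6.1)** The orthogonal projections from $U$ to $\mathfrak p_-\otimes\mathbb C$ and to $\mathfrak l_-\otimes\mathbb C$ are injective.

*Suppose $\zeta_+^2=1$.* Then (6.1) says that $L_-$ is transitive on the symmetric space $G_1/Z_{G_1}(\zeta_+)$. This space is simply connected and even dimensional, and $H\cap L_-$ fixes its base point. So it is the base of a Hopf fibration. Hence either $L_-$ projects onto $G_1$, or $(G_1,L_-)=(\mathrm{SU}(2m),\mathrm{Sp}(m))$ and the space is $\mathbb{CP}^{2m-1}$.

In the first case $G_1=\mathrm{SU}(2)$ by Corollary 3.2, since $\mathfrak l_-$ is not an ideal. Then $L_+$ projects onto $G_1$ as well, so $\zeta_+$ is central there, a contradiction. In the second case $L_+$ projects into $\mathrm{SU}(2m-1)$, and $\zeta_+$ maps to a central element of order two. No such element exists.

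*Suppose $\zeta_+^2\ne1$.* Then $L_+$ has type $\mathrm{SU}(2j+1)$ or $\mathrm{Spin}(4j+2)$. The simple group $H'=H\cap L_+$ acts non-trivially on $U$, and hence on $\mathfrak p_-$. It is not the diagonal $\mathrm{Sp}(1)$ of (1.1), because every representation of $\mathrm{SU}(3)$ has an $\mathrm{SU}(2)$-fixed vector. So $H'=H\cap L_-$, and $G=G_1$ by Corollary 3.2. By Table 1, either $L_-$ has the type of $L_+$, or $(L_-,L_+)$ is $(\mathrm{Sp}(3),\mathrm{Spin}(6))$ or $(\mathrm{Sp}(2),\mathrm{SU}(3))$.

In each case $\zeta_-$ generates $Z(L_-)$ and is central in $G$. So each non-trivial $L_-$-module in $\mathfrak g/\mathfrak l_-$ has the short roots of $L_-$ among its weights. But the long roots of $H'$ do not occur in $\mathfrak p_\pm$, and hence not in $\mathfrak m$. Thus $L_-$ is not simply laced, which leaves the last two pairs.

For $L_-=\mathrm{Sp}(3)$, Lemma 2.2(d) gives $\operatorname{rk}H\le3$, so $\operatorname{rk}G\le5$. The only such simple group that properly contains $\mathrm{Sp}(3)$ with $-1$ central is $\mathrm{SU}(6)$. There $K^-=\mathrm{Sp}(3)$ and $\operatorname{rk}H=2$, contrary to the Rank Lemma.

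For $L_-=\mathrm{Sp}(2)$, the non-trivial modules in $\mathfrak g/\mathfrak l_-$ are copies of $\mathbb R^5$. Therefore $\mathfrak u=\mathfrak l_-^{H'}\cong\mathfrak{sp}(1)$ is an ideal of $\mathfrak g^{H'}$. The element $\zeta_+\in\exp\mathfrak l_+^{H'}$ acts on it as a rotation of order dividing three. By (6.1), $U^{H'}$ embeds in a non-trivial eigenspace of this rotation, so $\dim U^{H'}\le1$.

Thus $U$ is irreducible under $L_+=\mathrm{SU}(3)$. Since the roots of $H'$ do not occur in $\mathfrak m$, the only non-trivial $L_+$-module in $\mathfrak g/\mathfrak l_+$ is one copy of $\mathbb C^3$. Lemma 1.3 gives $G=\mathrm{SU}(4)$, as $G_2$ contains no $\mathrm{Sp}(2)$. But $\mathrm{SU}(4)=\mathrm{Sp}(2)\cdot\mathrm{SU}(3)$, so $\mathfrak n=0$. ∎

### 6.3. The $\ell_\pm$ have different parity

**Proposition 6.3.** *If $\ell_-$ is odd and $\ell_+$ is even, then $M$ is a rank one symmetric space with a linear action.*

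*Proof.* Put $\mathfrak a=\mathfrak h\cap\mathfrak l_+$. Then $\mathfrak h=\mathfrak a\oplus\mathfrak h_+$, and correspondingly $\mathfrak s=\mathfrak s_a\oplus\mathfrak s_+$. By Lemma 2.2(d), $\mathfrak h_+$ acts faithfully on $\mathfrak p_-$. The weights of $\mathfrak m$ are those of $\mathfrak p_+$, $\mathfrak p_-$ and $w_+\mathfrak p_-$. We record two consequences of Lemma 3.1.

**(i)** If $\bar K^-\ne\mathrm{Sp}(m)$, then $\mathfrak z=\mathfrak z_-+w_+\mathfrak z_-$ is abelian, and each eigenspace of $w_+$ on it has dimension at most one.

**(ii)** If $\bar K^-=\mathrm{Sp}(m)$, then $\mathfrak m=\mathfrak p_++\mathfrak p_-+w_+\mathfrak p_-$.

For (ii), note that $\mathfrak z$ is semisimple and $w_-$ is central in $Z_G(S)$. Each weight space $\mathfrak g_\lambda$ with $\lambda\ne0$ is irreducible under $\mathfrak z$, by an argument of Kostant [Ko]: two highest weights would be roots with positive inner product, and so would differ by a root of $\mathfrak z$. Thus $w_-$ acts on each weight space by a scalar. The space in (ii) is therefore $W$-invariant, and Lemma 2.2(a) applies.

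**The algebra $\mathfrak a$ acts non-trivially on $\mathfrak p_-$.** Otherwise every weight of $\mathfrak g$ vanishes on $\mathfrak s_a$ or on $\mathfrak s_+$. Then $\mathfrak p_+$ commutes with the weight spaces of $\mathfrak p_-$ of non-zero weight. If there are any, their $H$-translates generate an algebra containing $\mathfrak l_-$, so $[\mathfrak l_-,\mathfrak l_+]=0$. If there are none, then $\bar K^-=\mathrm{Sp}(1)$, and by (ii) $L_+$ acts trivially on $\mathfrak g/\mathfrak l_+$. In both cases $\mathfrak l_+$ is an ideal, a contradiction.

By (1.1) and Table 1, it follows that $\mathfrak l_+=\mathfrak g_2$, or $\mathfrak l_+=\mathfrak{so}(2d+1)$ with $d\le3$.

If $\mathfrak l_+=\mathfrak g_2$, then $L_-=\mathrm{SU}(4)$ and $G$ is simple. Every non-zero weight of $\mathfrak m$ restricts on $\mathfrak s_a$ to a non-zero weight of $V_+$. So $\mathfrak g/\mathfrak l_+$ consists of trivial modules and copies of $V_+$. Each copy contributes a vector of $\mathfrak z$ reversed by $w_+$, so there is only one. Hence $G=\mathrm{Spin}(7)=\mathrm{SU}(4)\cdot G_2$, and $\mathfrak n=0$.

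Now let $\mathfrak l_+=\mathfrak{so}(2d+1)$. Let $\iota\in S$ be the image of the central involution of $\mathrm{Spin}(2d+1)$, and let $\mathfrak c$ be the centralizer of $\mathfrak l_+$. Consider the following condition.

**(∗)** Each weight of $\mathfrak p_-$ which is trivial on $\iota$ and non-zero on $\mathfrak s_a$ is a weight of $\mathfrak p_+$.

Under (∗), the non-trivial $L_+$-modules in $\mathfrak g^\iota/\mathfrak l_+$ are copies of $V_+$ centralized by $\mathfrak h_+$. By (i) there is at most one. The only case below in which (i) does not apply is $\bar K^-=\mathrm{Sp}(2)$ with $d=2$, and there (ii) shows that there is none. So Lemma 1.3 gives
$$\mathfrak g^\iota=\hat{\mathfrak l}\oplus\mathfrak c,\qquad\hat{\mathfrak l}=\mathfrak{so}(2d+1)\ \text{ or }\ \mathfrak{so}(2d+2).\tag{6.2}$$

**The case $d=3$.** Here $\mathfrak a=\mathfrak{su}(4)$, $L_-=\mathrm{SU}(5)$, and $G$ is simple. Condition (∗) holds, and $\mathfrak c\subset\mathfrak s+\mathfrak z$ is abelian. Since $G$ contains $\mathrm{SU}(5)$, Lemma 1.2(b) gives $G=\mathrm{Spin}(10)$, $\hat{\mathfrak l}=\mathfrak{so}(8)$ and $\mathfrak c=\mathfrak{so}(2)$.

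Up to automorphism $L_-$ is the standard $\mathrm{SU}(5)$, and $\mathfrak h_+$ is $0$ or $\mathfrak c$. The subalgebras $\mathfrak{so}(7)$ between $\mathfrak a$ and $\hat{\mathfrak l}$ are conjugate under a circle centralizing $H$. So there are two diagrams. They are those of the half spin action on $\mathbb S^{31}$ and $\mathbb{CP}^{15}$.

**The case $d=2$.** Write $\mathfrak a=\mathfrak a_1\oplus\mathfrak a_2$ with $\mathfrak a_i\cong\mathfrak{sp}(1)$ and roots $\pm2e_i$.

*First suppose that neither $\mathfrak a_i$ is the diagonal algebra of* (1.1). Then, say, $\mathfrak a_1=\mathfrak h\cap\mathfrak l_-$ and $\mathfrak a_2\subset\mathfrak h_-$. So $L_-$ is $\mathrm{SU}(3)$ or $\mathrm{Sp}(2)$, it centralizes $\mathfrak a_2$, and $G$ is simple. Condition (∗) holds, and $L_+$ acts on $(\mathfrak g^\iota)^\perp$ by copies of $\mathbb C^4$. By Lemma 1.2(c), $G=\mathrm{SU}(4+j)$ or $\mathrm{Sp}(2+j)$.

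If $L_-=\mathrm{SU}(3)$, then $\mathfrak c\subset\mathfrak s+\mathfrak z$ is abelian, so $G=\mathrm{SU}(5)$. The group $L_-$ is the semisimple part of the centralizer of $\mathfrak a_2$, and $\mathfrak h_+$ is $0$ or $\mathfrak c$. These are the actions on $\mathbb S^{19}$ and $\mathbb{CP}^9$ given by $\Lambda^2\mathbb C^5$.

If $L_-=\mathrm{Sp}(2)$, put $\mathfrak u=\mathfrak l_-^{\mathfrak a}\cong\mathfrak{sp}(1)$. We have $\mathfrak g^{\mathfrak a}=\hat{\mathfrak l}^{\mathfrak a}\oplus\mathfrak c$ with $\dim\hat{\mathfrak l}^{\mathfrak a}\le1$, so $\mathfrak u\subset\mathfrak c$. Hence $(\mathfrak k^-)^{\mathfrak a}=\mathfrak u\oplus\mathfrak h_+$ is $W$-invariant, and it equals $\mathfrak g^{\mathfrak a}$ by Lemma 2.2(a). Thus $\hat{\mathfrak l}=\mathfrak{sp}(2)$, and $\mathfrak c=\mathfrak u\oplus\mathfrak h_+$ has dimension at most $6$. So $G=\mathrm{Sp}(3)$, $\mathfrak h_+=0$, and $L_-$ is the centralizer $\mathrm{Sp}(2)$ of $\mathfrak a_2$. This is $\mathrm{Ca}\mathbb P^2$.

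*Now suppose that $\mathfrak a_1$ is diagonal*, so that $\bar K^-=\mathrm{Sp}(m)\mathrm{Sp}(1)$ with $m\ge1$. The non-zero weights of $\mathfrak g^\iota\cap(\mathfrak k^+)^\perp$ are roots of $L_+$, and $2e_1$ occurs. So this space contains the adjoint module. Its zero weight space exhausts $\mathfrak z$ by (i), which leaves no room for another module. There is no simple Lie algebra of dimension $20$, so
$$\mathfrak g^\iota=\mathfrak{sp}(2)\oplus\mathfrak{sp}(2)\oplus\mathfrak h_+,$$
with $\mathfrak l_+$ diagonal in the first two summands.

If $\mathfrak a_2$ acted non-trivially on $\mathfrak p_-$, then $G$ would be simple and $\iota$ would centralize $\mathfrak l_\pm$, contradicting this formula. So $\mathfrak a_2=\mathfrak h_-$ and $\mathfrak h_+=\mathfrak{sp}(m-1)$. For $m=1$ we get $\mathfrak g=\mathfrak g^\iota$. For $m\ge2$, the element $\iota$ is non-central exactly in the simple factor containing $L_-$, and this factor is $\mathrm{Sp}(m+1)$ by Lemma 1.2(d).

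In both cases $G=\mathrm{Sp}(2)\times\mathrm{Sp}(m+1)$. By dimension, $\bar{\mathfrak k}^-$ is the centralizer of $\mathfrak a_2$. This is the tensor product action on $\mathbb S^{8m+7}$.

**The case $d=1$.** The line $\mathfrak a$ is central in $\mathfrak h$, so $\bar K^-$ is $\mathrm U(m)$ or $\mathrm{Sp}(m)\mathrm U(1)$ with $m\geq2$. Put $\mathfrak h'=\mathfrak h\cap\mathfrak l_-=[\mathfrak h_+,\mathfrak h_+]$, and let $\lambda$ be the root of $L_+$.

The non-zero weights of $\mathfrak p_-$ are $\pm(\chi+f)$, together with $\pm2\chi$ in the symplectic case. Here $f$ runs through the weights of the standard $\mathfrak h'$-module, with $f=0$ for $\mathrm U(2)$. The character $\chi$ of $\mathfrak h$ has the form $t\lambda+\eta$, where $\eta$ vanishes on $\mathfrak a$ and we may take $t>0$.

We claim that $t=\frac12$. If $\mathfrak s_+\ne0$, the $\lambda$-string through $\chi+f$ can only contain the weights $\pm t\lambda+\eta+f$, and the claim follows. If $\mathfrak s_+=0$, then $\bar K^-=\mathrm U(2)$, and the weights of $\mathfrak m$ are $0,\pm\lambda,\pm t\lambda$. So $t\in\{\frac12,1,2\}$.

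- If $t=1$, then $\mathfrak g=\mathfrak{so}(4)$ by (6.2). As $\mathfrak l_-$ commutes with the centre of $\mathfrak k^-$, it is an ideal, a contradiction.
- If $t=2$, the module $\mathbb R^5$ occurs in $\mathfrak g$. Its zero weight vector is fixed by $w_+$, so by (i) it occurs once. The weight spaces of $\pm2\lambda$ then generate $\mathfrak l_-$. So $w_+$ reverses the coroot of $\mathfrak l_-$ as well as $\mathfrak s$, and hence all of $\mathfrak z$. This is a contradiction.

In the symplectic case the string through $2\chi=\lambda+2\eta$ contains $2\eta$, which forces $\eta=0$. So (∗) holds. In (6.2) we have $\mathfrak c\subset\mathfrak h_++\mathfrak z$, so $[\mathfrak c,\mathfrak c]=\mathfrak h'$. Both $\mathfrak l_+$ and $\mathfrak h'$ act on $\mathfrak x=(\mathfrak g^\iota)^\perp$ by standard representations, and $\mathfrak l_-\cap\mathfrak x$ generates $\mathfrak l_-$.

Let $G_1$ be a simple factor in which $\iota$ is not central. Both $L_\pm$ project non-trivially to it. It contains exactly one simple ideal of $\hat{\mathfrak l}$, since two would give $\mathfrak l_+$ a larger weight on $\mathfrak x\cap\mathfrak g_1$. So Lemma 1.2(e) applies to $G_1$.

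There is only one such factor. If there were two, then $\operatorname{rk}L_-=1$ by Corollary 3.2, both factors would be $\mathrm{SU}(3)$, and $\dim\mathfrak s=2$. In each factor the roots restrict to $\pm\lambda$, $\pm\chi$ and $\pm w_+\chi$. So $\mathfrak s$ would be the diagonal Cartan subalgebra, and would contain the coroot of $\mathfrak l_-$. But $\mathfrak h\cap\mathfrak l_-=0$.

Hence $L_-\subset G_1$, and $G$ is $G_1$ or $\mathrm{SU}(2)\times G_1$. The group $L_-$ is a proper subgroup of $G_1$, and generates it together with the projection of $L_+$. This excludes $G_1=\mathrm{Sp}(j+1)$. It also excludes $\mathrm{Sp}(2)\subset\mathrm{SU}(4)$, which would contain that projection.

So $G_1=\mathrm{SU}(j+2)$, $\mathfrak h'=\mathfrak{su}(j)$ and $L_-=\mathrm{SU}(j+1)$. The group $L_+$ acts on the complement $\mathbb C^2$ of $\mathbb C^j$. The group $L_-$ is the stabilizer of a unit vector. This vector lies in $\mathbb C^2$, because $\mathfrak h'$ fixes it and $\iota$ normalizes $L_-$ without centralizing it. It is unique up to $L_+$, and it determines $\mathfrak a$. Finally, $\mathfrak h_+$ is $\mathfrak{su}(j)$ or $\mathfrak u(j)$.

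For $G=\mathrm{SU}(2)\times G_1$ we obtain the tensor product actions on $\mathbb S^{4j+7}$ and $\mathbb{CP}^{2j+3}$. For $G=G_1$ the inequality $\operatorname{rk}H<\operatorname{rk}G$ forces $\mathfrak h_+=\mathfrak{su}(j)$, and we obtain $\mathbb{HP}^{j+1}$. ∎

## 7. Proof of Theorem A

Sections 4 to 6 prove the theorem for reduced actions. In general, choose a normal subgroup $G'\subset G$ whose action is reduced and has the same orbits, and suppose $G'\ne G$. If $G'$ acts linearly on a rank one symmetric space, then so does $G$, by Theorem 1.1.

Otherwise the action of $G'$ is in Table 2. Write $G=G'G''$ with commuting connected factors. Let $N\subset G'$ be the common normalizer of the groups $H,K^\pm$ in the diagram of $G'$. Each $g\in G''$ satisfies $gc=\varphi(g)c$ for a unique $\varphi(g)\in N/H$, and it acts by $x\,c(t)\mapsto x\,\varphi(g)c(t)$ for $x\in G'$. So $G''$ acts through a connected subgroup of $N/H$.

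The group $N_0$ centralizes $X_\pm$ whenever $\ell_\pm=1$. It is therefore trivial for $P_k$, $Q_k$ and $B^7$. For $E_p^7$ and $B_p^{13}$ it lies in $L_+$ and centralizes $X=X_-$.

For $B_p^{13}$ this gives $N_0=H_0\exp\mathbb RY$. For $E_p^7$, the group $N_0$ is trivial unless $X=(x\mathbf i,y\mathbf i)$ up to conjugacy by $L_+$, with coprime integers $x,y$. In that case $N_0$ is a circle, and (5.1) gives $|x-y|=1$, so the diagram is the one in Table 2 up to automorphism. In both cases the only possible extension is the one by the circle $N_0/H_0$. ∎

## Appendix

**Table 1. Transitive actions on spheres** (see [GWZ, Table C]).

| $\bar K_0$ | $L$ | $H\cap L$ | $\mathfrak p$ |
|---|---|---|---|
| $\mathrm{SO}(m)$, $m\ne4$ | $\mathrm{SO}(m)$ | $\mathrm{SO}(m-1)$ | $\mathbb R^{m-1}$ |
| $\mathrm{SU}(m)$, $\mathrm U(m)$, $m\geq2$ | $\mathrm{SU}(m)$ | $\mathrm{SU}(m-1)$ | $\mathbb C^{m-1}\oplus\mathbb R$ |
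| $\mathrm{Sp}(m)$, $\mathrm{Sp}(m)\mathrm U(1)$, $\mathrm{Sp}(m)\mathrm{Sp}(1)$ | $\mathrm{Sp}(m)$ | $\mathrm{Sp}(m-1)$ | $\mathbb H^{m-1}\oplus\mathbb R^3$ |
| $\mathrm{Spin}(9)$ | $\mathrm{Spin}(9)$ | $\mathrm{Spin}(7)$ | $\mathbb R^8\oplus\mathbb R^7$ |
| $\mathrm{Spin}(7)$ | $\mathrm{Spin}(7)$ | $G_2$ | $\mathbb R^7$ |
| $G_2$ | $G_2$ | $\mathrm{SU}(3)$ | $\mathbb C^3$ |

The groups are given up to covering. If $\bar K_0\neq L$, the isotropy group has an additional diagonal factor $\mathrm U(1)$ or $\mathrm{Sp}(1)$. We read $\mathrm{SO}(4)$ as $\mathrm{Sp}(1)\mathrm{Sp}(1)$, except that we put $L=\mathrm{SO}(4)$ if $\bar K=\mathrm O(4)$.

**Table 2. The exceptional actions** (see [GWZ, Table A] and the appendix of [Wu]).

| $M$ | $G$ | $X_-$ | $\nu_-$ | $X_+$ or $\mathfrak k^+$ | $\nu_+$ |
|---|---|---|---|---|---|
| $E_p^7$ | $S^3\times S^3$ | $((p+1)\mathbf i,p\mathbf i)$ | 2 | $\Delta\mathfrak{sp}(1)$ | |
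| $B_p^{13}$ | $\mathrm{SU}(4)$ | $i\operatorname{diag}(p+1,-p,-\frac12,-\frac12)$ | 2 | $\mathfrak{sp}(2)$ | |
| $P_k$ | $S^3\times S^3$ | $(\mathbf i,\mathbf i)$ | 4 | $((2k-1)\mathbf j,(2k+1)\mathbf j)$ | 4 |
| $Q_k$ | $S^3\times S^3$ | $(\mathbf i,\mathbf i)$ | 4 | $(k\mathbf j,(k+1)\mathbf j)$ | 2 |
| $B^7$ | $S^3\times S^3$ | $(\mathbf i,3\mathbf i)$ | 4 | $(3\mathbf j,\mathbf j)$ | 4 |

For $B_p^{13}$, the algebra $\mathfrak h$ is the lower $\mathfrak{su}(2)$ block, and $\mathfrak{sp}(2)$ contains both diagonal blocks. In the other rows $\mathfrak h=0$. The family $P_k$ is indexed as in [GWZ].
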